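\documentclass[12pt]{amsart}
\usepackage{amssymb}
\title[Uniqueness of totally real spheres]{On the uniqueness of totally real spheres in complex space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\cc}{{\mathbf C}}
\newcommand{\zz}{{\mathbf Z}}
\newcommand{\qq}{{\mathbf Q}}
\newcommand{\ff}{{\mathbf F}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\begin{abstract}
We determine all pairs $n>k$ for which the totally real and real analytic embeddings of $S^k$ in $\cc^n$ form a single biholomorphic equivalence class. This happens if and only if $n=k+1$, or $n\geq 3k/2$, or $n=3k/2-1$ with $4\mid k$, or $n\in\{3k/2-2,\,3k/2-3\}$ with $k\equiv 2,18\pmod{24}$. The proof consists in finding all the homotopy groups of the unitary groups which vanish. In particular, $\pi_i(U_r)\neq0$ whenever $r\geq2$ and $i\geq 2r+6$.
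\end{abstract}

\maketitle

\section{Introduction}

Two totally real and real analytic embeddings of the sphere $S^k$ in $\cc^n$ are called {\it biholomorphically equivalent} if some biholomorphic mapping, defined near the image of the first, carries it onto the image of the second. When $n=k$, any two such embeddings are equivalent by complexification. For $n>k\geq1$, we write $N(k,n)$ for the number of equivalence classes, and we ask when $N(k,n)=1$.

F.~Forstneri\v{c} and J.-P.~Rosay~\cite{fr} obtained $N(k,n)=1$ for $n\geq 3k/2$ by transversality. X.~Gong~\cite{gong} proved that $N(k,n)=1$ for $k\leq4$, and that for $k\geq5$ uniqueness fails in the particular dimension $n_k=k+2[\frac{k-1}{4}]$. His theorem does not treat the dimensions between $k+1$ and $n_k$. We settle the question for every $k$ and $n$.

\begin{thm}\label{thm:1}
Let $n>k\geq1$. All totally real and real analytic embeddings of $S^k$ in $\cc^n$ are biholomorphically equivalent if and only if one of the following holds:
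\begin{itemize}
\item[(a)] $n=k+1$;
\item[(b)] $n\geq 3k/2$;
\item[(c)] $k\equiv0\pmod 4$ and $n=3k/2-1$;
\item[(d)] $k\equiv 2$ or $18\pmod{24}$, and $n=3k/2-2$ or $n=3k/2-3$.
\end{itemize}
\end{thm}

Thus the dimensions in which uniqueness fails need not form an interval. For $S^{18}$ they are $n=20,21,22,23$ and $26$. We shall also see that nothing changes if the equivalences are required to preserve $dz_1\wedge\ldots\wedge dz_n$, which was shown in~\cite{gong} for $k\leq4$.

Theorem~\ref{thm:1} corrects one point in~\cite{gong} (we refer throughout to the arXiv version), where uniqueness is asserted for all $n>n_k$. That assertion fails precisely when $k\equiv3\pmod4$, $k\geq7$ and $n=n_k+1$; for example, $N(7,10)=4$. In this case the argument of~\cite{gong} deforms a totally real immersion into $\cc^{n_k}$, but this does not make its complex normal bundle trivial.

Gromov's h-principle and a lemma of Gong reduce our problem to deciding when a sphere carries a non-trivial, stably trivial complex vector bundle of a given rank. This is a question about the unstable homotopy groups of the unitary group $U_r$, and most of the paper is spent on its answer.

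\begin{thm}\label{thm:2}
Let $r\geq2$ and $i\geq2r$. Then $\pi_i(U_r)=0$ if and only if
\begin{itemize}
\item[(a)] $i=2r+1$ and $r$ is odd, or
\item[(b)] $i=2r+3$ and $r\equiv7,11\pmod{12}$, or
\item[(c)] $i=2r+5$ and $r\equiv6,10\pmod{12}$.
\end{itemize}
\end{thm}

The zeros in this list are classical, and the point is that there are no others. For $r=2$ this is the non-vanishing of $\pi_i(S^3)$, $i\geq3$, proved by S.O.~Ivanov, R.~Mikhailov and J.~Wu~\cite{imw} following E.~Curtis~\cite{curtis}; see also B.~Gray~\cite{gray}. The groups $\pi_{2r+j}(U_r)$ are known for $j\leq10$ and $j=12$ through the work of Bott, Kervaire, Toda, Matsunaga, Mimura, Mosher, Imanishi, \=Oshima and others; see~\cite{oshima} and~\cite{mimura}. H.~Imanishi~\cite{imanishi} computed their $p$-components, for odd $p$, in a range of $j$ bounded in terms of $p$. For large $j$, H.~Chatham, Y.~Hu and M.~Opie~\cite{cho} recently found non-zero elements when $j<2r$ and $r,j$ lie in certain congruence classes. The $v_1$-periodic homotopy groups of $SU_r$ were studied by D.M.~Davis~\cite{davis} and Bendersky--Davis~\cite{bd}. They give summands of actual homotopy groups in sufficiently high degrees, whereas we need every degree.

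For $r\geq3$ and $i\geq 2r+14$, Theorem~\ref{thm:2} follows from the case $p=3$ of the next result.

\begin{thm}\label{thm:3}
Let $p$ be an odd prime and $r\geq p$. Then $\pi_i(U_r)$ has an element of order $p$ for every even $i\geq2r$ and for every odd $i\geq 2r+2p^2-3$.
\end{thm}

The even case is a standard application of the $\alpha$-family (compare~\cite{bendersky}), and the substance lies in the odd case. There we show that a homotopy group of a Stiefel manifold is not cyclic, by comparing a lower bound for its order with an upper bound for its exponent. We then pass to higher degrees by means of Adams periodicity and the $e$-invariant~\cite{adamsj}, in the spirit of Curtis's work on spheres.

A formula for $N(k,n)$ is given in Proposition~\ref{prop:class}. We do not evaluate it in general, since for $n=k+2$ it already involves all the homotopy groups of $S^3$. However, Theorem~\ref{thm:3} gives a lower bound.

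\begin{cor}\label{cor:1}
Let $k<n<3k/2$. Put $x=n-k$ if $k$ is odd, and $x=\min\{n-k,\sqrt{3k/2-n+1}\}$ if $k$ is even. Then
$$
N(k,n)>\frac12\prod_{2<p\leq x}p,
$$
the product being taken over primes. In particular, $N(k,n)\to\infty$ when both $n-k$ and $3k/2-n$ tend to infinity.
\end{cor}

Section two reduces the geometric problem to homotopy theory, and section three sets up the $e$-invariant for Stiefel manifolds. Theorems~\ref{thm:3} and~\ref{thm:2} are proved in sections four and five. The last section contains the proofs of Theorem~\ref{thm:1} and Corollary~\ref{cor:1}, together with the volume-preserving version.

\section{Classification of totally real embeddings}

Write $T^cM=TM\otimes\cc$. An immersion $f\colon M\to\cc^n$ is totally real when its complexified differential $T^cM\to M\times\cc^n$ is injective on each fiber. The cokernel $\nu_f$ is the {\it complex normal bundle}. We shall use two known results.

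The first is Gromov's theorem~\cite{gromov} (see also~\cite[Theorem~2.1]{gong}). It says that every injective complex bundle map $T^cM\to M\times\cc^n$ is homotopic, through such maps, to the complexified differential of a totally real immersion. The second is~\cite[Lemma~4.1]{gong}, a consequence of theorems of Grauert and Docquier--Grauert. It says that totally real and real analytic submanifolds $M,M'\subset\cc^n$ are biholomorphically equivalent if and only if $\nu_M$ is topologically isomorphic to $g^*\nu_{M'}$ for some real analytic diffeomorphism $g\colon M\to M'$.

Complex vector bundles of rank $r$ on $S^k$ are classified by $\pi_k(BU_r)=\pi_{k-1}(U_r)$. The stably trivial ones form the subgroup
$$
\Gamma_{k,r}=\ker\bigl(\pi_{k-1}(U_r)\to\pi_{k-1}(U)\bigr),
$$
where $U$ is the stable unitary group. The map $\pi_i(U_r)\to\pi_i(U)$ is bijective for $i<2r$. For $i\geq2r$ its source is finite and its target is torsion free. Hence
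\begin{equation}\label{eq:gamma}
\Gamma_{k,r}=0\quad(k\leq2r),\qquad \Gamma_{k,r}=\pi_{k-1}(U_r)\quad(k>2r).
\end{equation}
The following is essentially implicit in~\cite{gong}.

\begin{prop}\label{prop:class}
For $n>k$, the complex normal bundle gives a bijection from the set of biholomorphic equivalence classes of totally real and real analytic embeddings of $S^k$ in $\cc^n$ onto $\Gamma_{k,n-k}/\{\pm1\}$. In particular, $N(k,n)$ is finite, and it equals $1$ if and only if $\Gamma_{k,n-k}=0$.
\end{prop}

\begin{proof}
Since $T^cS^k$ is stably trivial, so is $\nu_f$. A diffeomorphism of $S^k$ acts on $\pi_k(BU_{n-k})$ by its degree $\pm1$, and both degrees occur for real analytic diffeomorphisms. By Gong's lemma, our map is therefore well defined and injective.

Let $\nu$ be a stably trivial bundle of rank $n-k$. Then $T^cS^k\oplus\nu$ lies in $\Gamma_{k,n}=0$. So there is an injective bundle map $T^cS^k\to S^k\times\cc^n$ with cokernel $\nu$. Homotopic injective maps have isomorphic cokernels, and Gromov's theorem gives a totally real immersion $f$ with $\nu_f\cong\nu$. As $2n\geq2k+1$, we can approximate $f$ in the $C^1$ topology by an embedding, and then by a polynomial mapping. A sufficiently close approximation is a totally real and real analytic embedding with the same complex normal bundle.
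\end{proof}

\section{The $e$-invariant of Stiefel manifolds}

For $1\leq r\leq m$, put
$$
W_r^m=U_m/U_r,\qquad B_r^m=\pi_{2m}(W_r^m).
$$
For $j<m$, the fibration $S^{2j+1}\to W_j^m\to W_{j+1}^m$ gives an exact sequence
\begin{equation}\label{eq:les}
\pi_{2m}(S^{2j+1})\to B_j^m\to B_{j+1}^m\to\pi_{2m-1}(S^{2j+1})\to\pi_{2m-1}(W_j^m).
\end{equation}
Since $B_m^m=0$, all the groups $B_r^m$ are finite.

\begin{lemma}\label{lemma:cyclic}
If the $p$-component of $B_r^m$ is not cyclic, then $\pi_{2m-1}(U_r)$ has an element of order $p$.
\end{lemma}

\begin{proof}
The sequence $\pi_{2m}(U_m)\to B_r^m\to\pi_{2m-1}(U_r)$ is exact, and $\pi_{2m}(U_m)=\zz_{m!}$ is cyclic by Bott's theorem.
\end{proof}

We shall detect elements of $B_r^m$ by $K$-theory. The space $W=W_r^m$ is the fiber of $BU_r\to BU_m$, so there is a map of pairs $s\colon(CW,W)\to(BU_m,BU_r)$, where $CW$ is the cone. The group $H^*(BU_m,BU_r)$ is the ideal of $H^*(BU_m)$ generated by the Chern classes $c_{r+1},\ldots,c_m$. Moreover, $H^*(W;\zz)$ is the exterior algebra on the classes $u_j=s^*c_{j+1}\in H^{2j+1}(W)$, $r\leq j<m$. Likewise, $K(BU_m,BU_r)$ is the ideal of $K(BU_m)$ generated by the $K$-theoretic Chern classes $\gamma_{r+1},\ldots,\gamma_m$. Define
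$$
\xi_j=s^*\gamma_{j+1}\in K^{-1}(W)=[W,U],\qquad r\leq j<m.
$$
These classes are compatible with the inclusions $W_r^m\subset W_r^{m'}$ and with the projections $W_r^m\to W_{r'}^m$, $r\leq r'\leq j$. The leading term of $\ch\gamma_{j+1}$ is $c_{j+1}$. Since $CW$ is contractible, $s^*$ kills the product of a relative class with any class of positive degree on $BU_m$. Therefore
\begin{equation}\label{eq:ch}
\ch\xi_j=u_j+\sum_{j<i<m}a_{ji}u_i,\qquad a_{ji}\in\qq.
\end{equation}

For $\alpha\in B_r^m$, let $C_\alpha=W\cup_\alpha e^{2m+1}$, and let $z$ be the cohomology class of the new cell. As $\alpha$ has finite order, the sequence
\begin{equation}\label{eq:cone}
0\to\zz z\to H^{2m+1}(C_\alpha;\zz)\to H^{2m+1}(W;\zz)\to0
\end{equation}
is exact, and it splits because its last group is free. Since $\pi_{2m}(U)=0$, the class $\xi_j$ extends to some $\tilde\xi_j\in K^{-1}(C_\alpha)$. By (\ref{eq:ch}), the component of $\ch\tilde\xi_j$ in degree $2m+1$ is $\lambda z$ with $\lambda\in\qq$. A different extension changes $\lambda$ by an integer. We put
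$$
e_j(\alpha)=\lambda\bmod\zz,\qquad e=(e_r,\ldots,e_{m-1})\colon B_r^m\to(\qq/\zz)^{m-r}.
$$
The same construction, applied to an odd sphere and a generator of its $K^{-1}$, gives Adams's complex $e$-invariant $e_C$ \cite[\S7]{adamsj}.

Let $Y_l^{2m+1}=S^{2m}\cup_le^{2m+1}$ be the Moore space, so that $K^{-1}(Y_l^{2m+1})=K^{-1}(S^{2m+1})/l=\zz_l$. If $l\alpha=0$, then $\alpha$ extends to a map $\bar\alpha\colon Y_l^{2m+1}\to W$. The composite of $\bar\alpha$ with $W\subset C_\alpha$ factors, up to homotopy, through a map $S^{2m+1}\to C_\alpha$ which has degree $l$ on the new cell, for a suitable fixed choice of orientations. Pulling back $\tilde\xi_j$, we get
\begin{equation}\label{eq:moore}
\bar\alpha^*\xi_j=l\,e_j(\alpha)\quad\text{in }\zz_l.
\end{equation}
Extensions can be added, since $Y_l^{2m+1}$ is a suspension. Taking $l=|B_r^m|$, we see that $e$ is a homomorphism.

\begin{lemma}\label{lemma:e}
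Let $r\leq j<m$.
\begin{itemize}
\item[(i)] $e_j$ is compatible with the projections $B_r^m\to B_{r'}^m$, $r\leq r'\leq j$.
\item[(ii)] Suppose that $\alpha\in B_r^m$ comes from an element of $\pi_{2m}(W_r^{j+1})$ whose projection to $W_j^{j+1}=S^{2j+1}$ is $\theta$. Then $e_j(\alpha)=\pm e_C(\theta)$, and $e_i(\alpha)=0$ for $i>j$.
\item[(iii)] For each prime $p$, the $p$-component of $e(B_r^m)$ is annihilated by $p^{[(m-r)/(p-1)]}$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from the naturality of $\xi_j$. In (ii), the image of $\alpha$ in $B_i^m$ is zero for $i>j$. Its image in $B_j^m$ is $\theta$ on the bottom sphere, where $\xi_j$ restricts to a generator by (\ref{eq:ch}). So (ii) follows from (i).

For (iii) we use Adams's integrality theorem~\cite{adamsch}: if $X$ is a $(2a-1)$-connected finite complex and $\xi\in\widetilde K(X)$, then $\kappa(i)\ch_{a+i}\xi\in H^{2a+2i}(X;\qq)$ is the image of an integral class, where $\kappa(i)=\prod_pp^{[i/(p-1)]}$. Apply it to $X=\Sigma C_\alpha$ for $\alpha\in B_j^m$, with $a=j+1$ and $i=m-j$. Since (\ref{eq:cone}) splits, we obtain $\kappa(m-j)e_j(\alpha)=0$. Now use (i) and the fact that $\kappa(m-j)$ divides $\kappa(m-r)$.
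\end{proof}

\section{Proof of Theorem~\ref{thm:3}}

In this section $p$ is an odd prime, $q=p-1$, and homotopy groups are localized at $p$. We need the following classical facts; see~\cite[Chapter~XIII]{toda}, \cite{ravenel} and~\cite{adamsj}.

\begin{itemize}
\item[(A)] The group $\pi_{2j+1+s}(S^{2j+1})$ maps isomorphically to the stable stem $\pi_s^S$ if $s<2(j+1)q-2$.
\item[(B)] For $0<s\leq2(p+2)q-3$, the non-zero stems are the following. For $1\leq i\leq p+1$, the group $\pi^S_{2iq-1}$ is cyclic, of order $p^2$ if $i=p$ and of order $p$ otherwise, and $e_C$ is injective on it. The groups $\pi^S_{2pq-2}$ and $\pi^S_{2(p+1)q-3}$ have order $p$, with generators $\beta_1$ and $\alpha_1\beta_1$. Here $\alpha_1$ generates $\pi^S_{2q-1}$.
\item[(C)] For $m\geq p$, there is a map $A\colon Y_p^{2(m+q)+1}\to Y_p^{2m+1}$ which induces an isomorphism in $K$-theory.
\end{itemize}
The map in (C) is constructed stably in~\cite[Theorem~1.7]{adamsj}. It desuspends as stated by Freudenthal's theorem, since $2(m+q)+1\leq4m-1$.

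Recall also that $W_r^m$ contains the subcomplex
$$
P_r^m=\Sigma(\cc P^{m-1}/\cc P^{r-1}),
$$
that its remaining cells have dimension at least $4r+4$, and that $P_r^m$ is a stable retract of $W_r^m$ (see~\cite{james}, \cite{miller}).

\begin{lemma}\label{lemma:beta}
Let $j=m-pq\geq1$ and $m\not\equiv-1\pmod p$. Then the image of $\beta_1$ under $S^{2j+1}\subset W_j^m$ is stably non-trivial.
\end{lemma}

\begin{proof}
By the stable retraction, we may replace $W_j^m$ by $P=P_j^m$. Let $y$ be the Steenrod operation $\mathcal P^1$, and let $\Lambda=\ff_p[y]/(y^p)$ be the subalgebra which it generates. The group $\widetilde H^*(P;\ff_p)$ has a basis $x_j,\ldots,x_{m-1}$ with $yx_i=ix_{i+q}$, where $x_i=0$ for $i\geq m$. Let $l-1$ be the least non-negative residue of $j$ modulo $p$. Since $j\equiv m$, we have $1\leq l\leq p-1$. The class $x_j$ generates a direct summand $L=\Lambda/(y^l)$ of this $\Lambda$-module, a complement being spanned by the other basis elements.

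The minimal resolutions of $L$ and $\ff_p$ begin
$$
\Lambda\xrightarrow{y^{p-l}}\Lambda\xrightarrow{y^l}\Lambda\to L,
\qquad
\Lambda\xrightarrow{y^{p-1}}\Lambda\xrightarrow{y}\Lambda\to\ff_p.
$$
The projection $L\to\ff_p$ is covered by the maps $1,y^{l-1},1$. Hence it induces an isomorphism on $\Ext_\Lambda^2(-,\ff_p)$.

In the Adams spectral sequence of the sphere, $\beta_1$ is represented by the class $b_0$ of filtration two, which restricts to a generator of $\Ext_\Lambda^2(\ff_p,\ff_p)$ (see~\cite{ravenel}). It follows that the image of $b_0$ in the $E_2$-term for $P$ is not zero. A differential hitting it would start in filtration zero and degree $2m$. There is no such differential, because $H^{2m}(P;\ff_p)=0$.
\end{proof}

\begin{prop}\label{prop:odd}
Put $t=[(m-r)/q]$. Assume that $t\in\{p,p+1\}$, $t\leq r$, and $m\not\equiv-1\pmod p$. Then $B_r^m$ has a subgroup $\zz_p\oplus\zz_p$ on which $e$ is injective.
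\end{prop}

\begin{proof}
Consider (\ref{eq:les}) for $r\leq j<m$. The groups of spheres in it belong to stems
$$
s\leq2(m-r)-1\leq2(t+1)q-3.
$$
They are stable by (A), since $t\leq j$, and for $s>0$ they are described by (B). We claim that $B_j^m\to B_{j+1}^m$ is onto. This is trivial for $j=m-1$. For $j<m-1$, the group $\pi_{2m-1}(S^{2j+1})$ vanishes unless $j=m-pq$, and in that case it injects into $\pi_{2m-1}(W_j^m)$ by Lemma~\ref{lemma:beta}. This proves the claim.

Complex conjugation $c$ acts on all our fibrations, and has degree $(-1)^{j+1}$ on $S^{2j+1}$. So the involution $T=(-1)^{m+1}c_*$ acts on $\pi_{2m}(S^{2j+1})$ by $(-1)^{m-j}$. As $p$ is odd, taking invariants gives exact sequences
$$
\pi_{2m}(S^{2j+1})^T\to(B_j^m)^T\to(B_{j+1}^m)^T\to0.
$$
The element $\alpha_1\beta_1$ can occur only for $m-j=(p+1)q-1$, which is odd. Hence the first group is $\pi^S_{2iq-1}$ if $m-j=iq$ with $1\leq i\leq t$, and it is zero otherwise. By (B) and Lemma~\ref{lemma:e}(ii), the composite of the first arrow with $e_j$ is injective.

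Descending induction on $j$, together with Lemma~\ref{lemma:e}(i), now shows that $e$ is injective on $(B_r^m)^T$ and that
$$
|(B_r^m)^T|=\prod_{i=1}^t|\pi^S_{2iq-1}|=p^{t+1}.
$$
By Lemma~\ref{lemma:e}(iii), this group is annihilated by $p^t$. So it is not cyclic, and it contains $\zz_p\oplus\zz_p$.
\end{proof}

\begin{lemma}\label{lemma:period}
Let $m\geq p$. If $B_r^m$ has a subgroup $\zz_p\oplus\zz_p$ on which $e$ is injective, then so does $B_r^{m+q}$.
\end{lemma}

\begin{proof}
Given $\alpha\in B_r^m$ of order $p$, choose an extension $\bar\alpha$ and form the composite
$$
Y_p^{2(m+q)+1}\xrightarrow{A}Y_p^{2m+1}\xrightarrow{\bar\alpha}W_r^m\subset W_r^{m+q}.
$$
Its restriction $\alpha'\in B_r^{m+q}$ to the bottom sphere satisfies $p\alpha'=0$. By (\ref{eq:moore}), we have $e_j(\alpha')=v\,e_j(\alpha)$ for $r\leq j<m$, where $v$ is the unit of $\zz_p$ by which $A$ acts on $K^{-1}$. Thus two elements with linearly independent $e$-invariants give two more such elements.
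\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:3}.} We distinguish two cases.

\vspace{1ex}
\noindent{\bf Case 1.} $i=2m-1$, with $m-r\geq p^2-1=(p+1)q$. Choose $a\equiv m\pmod q$ with $r\leq a<r+q$. If $a\not\equiv-1\pmod p$, put $t=p$. If $a\equiv-1\pmod p$, put $t=p+1$; in this case $a\geq2p-1$, and so $r\geq a-q+1\geq p+1$. In both cases $t\leq r$, and $m_0=a+tq$ satisfies
$$
m_0\not\equiv-1\pmod p,\qquad m_0\equiv m\pmod q,\qquad m_0\leq m.
$$
Apply Proposition~\ref{prop:odd} to $B_r^{m_0}$, and then Lemma~\ref{lemma:period} repeatedly. We find that $B_r^m$ is not cyclic, and Lemma~\ref{lemma:cyclic} gives the assertion.

\vspace{1ex}
\noindent{\bf Case 2.} $i=2m$, with $m\geq r$. Choose $a\equiv m\pmod q$ with $1\leq a\leq q$. Then $a<r$ and $p\leq a+q\leq m$. Let $g\colon S^{2a+1}\to U_r$ represent a generator of $\pi_{2a+1}(U)$. Extend $\alpha_1\in\pi_{2(a+q)}(S^{2a+1})$ to a map $Y_p^{2(a+q)+1}\to S^{2a+1}$. Since $e_C(\alpha_1)\neq0$, this map is non-zero on $K^{-1}$, as in (\ref{eq:moore}). Composing it with $g$ and with the maps of (C), we obtain $\varphi\colon Y_p^{2m+1}\to U_r$ which remains essential in $U$.

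If $\pi_{2m}(U_r)$ had no element of order $p$, then $\varphi$ would factor through an element of $\pi_{2m+1}(U_r)$. This group is finite, so it maps to zero in $\pi_{2m+1}(U)$. This contradiction completes the proof.\qed

\section{Proof of Theorem~\ref{thm:2}}

Theorem~\ref{thm:3} with $p=3$ leaves the groups $\pi_{2m-1}(U_r)$ with $m-r\leq7$. For these we turn to the prime $2$. Let $G_s$ be the $2$-component of $\pi_s^S$. From~\cite{toda} and~\cite{adamsj}, one has
$$
\begin{array}{c|cccccccccccc}
s&1&2&3&4&5&6&7&8&9&10&11&12\\ \hline
|G_s|&2&2&8&1&1&2&16&4&8&2&8&1\\
|e_C(G_s)|&2&&4&&1&&16&&2&&4&
\end{array}
$$
Moreover, multiplication by $\eta\in G_1$ is injective on $G_8$, and the elements $8\sigma\in G_7$ and $\mu\in G_9$ have order two and $e_C$-invariant $1/2$.

The groups $\pi_{2r+7}(U_r)$ and $\pi_{2r+9}(U_r)$ are known (see~\cite{oshima}), but it is convenient to include them in the following argument.

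\begin{prop}\label{prop:two}
Let $m=r+d$, where $4\leq d\leq7$ and $r\geq d$. Then the $2$-component $B$ of $B_r^m$ is not cyclic.
\end{prop}

\begin{proof}
If $d=7$, then $G_{12}=0$ and (\ref{eq:les}) show that $B$ maps onto the $2$-component of $B_{r+1}^m$. So we may assume that $d\leq6$.

Since $2m\leq4r$, we have $B_r^m=\pi_{2m}(P_r^m)=\pi_{2m}^S(P_r^m)$, and $\pi_{2m}$ is also stable for each skeleton of $P_r^m$. We use the $2$-local Atiyah--Hirzebruch spectral sequence for $\pi_*^S(P_r^m)$. For $1\leq i\leq d$, let $G_s[i]$ denote the copy of $G_s$ on the cell of dimension $2(m-i)+1$. The terms of total degree $2m$ are $G_{2i-1}[i]$, and those of total degree $2m-1$ are $G_{2i-2}[i]$. All differentials increase $i$. The first one is dual to $Sq^2$, so that
\begin{equation}\label{eq:d2}
d^2=(m-i-1)\eta\colon G_s[i]\to G_{s+1}[i+1].
\end{equation}

Let $Z_i\subset G_{2i-1}[i]$ be the group of permanent cycles, and let $b_i$ be the order of the group of all boundaries in $G_{2i-2}[i]$. Counting the sources and targets of the differentials from degree $2m$ to degree $2m-1$, we get
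\begin{equation}\label{eq:b}
\prod_{i=1}^d[G_{2i-1}:Z_i]=b_1\cdots b_d.
\end{equation}
No differential enters the column $i=1$, so $b_1=1$. The table gives
$$
b_2\leq2,\quad b_3=1,\quad b_4\leq2,\quad b_5\leq4,\quad b_6\leq2.
$$

The skeleta define a filtration $B=F_1\supset\ldots\supset F_{d+1}=0$, in which $F_i/F_{i+1}$ is the quotient of $Z_i$ by the boundaries. By Lemma~\ref{lemma:e}(ii), $e_{m-i}$ vanishes on $F_{i+1}$ and maps $F_i$ onto $e_C(Z_i)$. Therefore $|F_i/F_{i+1}|\geq|e_C(Z_i)|$, and
\begin{equation}\label{eq:count}
|e(B)|\geq\prod_{i=1}^d|e_C(Z_i)|\geq\frac1{b_1\cdots b_d}\prod_{i=1}^d|e_C(G_{2i-1})|.
\end{equation}
Suppose now that $B$ is cyclic. Then $|e(B)|\leq2^d$ by Lemma~\ref{lemma:e}(iii). We derive a contradiction in each of four cases.

\vspace{1ex}
\noindent{\bf Case 1.} $d=4$. By (\ref{eq:count}), $|e(B)|\geq2\cdot4\cdot16/4=2^5$, which is too large.

\vspace{1ex}
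\noindent{\bf Case 2.} $d=5$ or $6$, and $r$ is even. The two lowest cells of $P_r^m$ form a wedge $S^{2r+1}\vee S^{2r+3}$. Since $e_C(G_{2d-1})\neq0$, the first sphere gives an element of order two in $e(B)$ whose coordinate $e_{r+1}$ is zero. On the second sphere, $8\sigma$ (for $d=5$) or $\mu$ (for $d=6$) gives an element of order two in $e(B)$ with $e_{r+1}=1/2$. A cyclic group cannot contain both.

\vspace{1ex}
\noindent{\bf Case 3.} $d=6$ and $r$ is odd. By (\ref{eq:d2}), $d^2\colon G_8[5]\to G_9[6]$ is multiplication by $\eta$, and so is injective. As boundaries are cycles, $b_5=1$. Now (\ref{eq:count}) gives $|e(B)|\geq2\cdot4\cdot16\cdot2\cdot4/8=2^7$, which is too large.

\vspace{1ex}
\noindent{\bf Case 4.} $d=5$ and $r$ is odd. Here $m$ is even, so the differentials from the column $i=1$ to the column $i=2$ vanish. Thus $b_2=1$ and $F_2/F_3=Z_2$. By (\ref{eq:b}),
$$
|B|\geq|Z_2|\prod_{i\neq2}|e_C(Z_i)|\geq\frac{8\cdot2\cdot16\cdot2}{b_4b_5}\geq2^6.
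$$
The class $\mu$ on the bottom sphere is an element of order two in $B$ on which $e$ does not vanish. Since $B$ is a cyclic $2$-group, $e$ is injective on $B$. Hence $|B|\leq2^5$, a contradiction.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:2}.}
For $r=2$ we have $\pi_i(U_2)=\pi_i(S^3)\neq0$ by~\cite{imw}, and none of (a)--(c) applies. Let $r\geq3$. The even values of $i$ are covered by Theorem~\ref{thm:3} with $p=3$. So let $i=2m-1$ and $d=m-r\geq1$.

The group $\pi_{2r+1}(U_r)$ is $\zz_2$ for even $r$ and zero for odd $r$ \cite{kervaire}. The group $\pi_{2r+3}(U_r)$ is cyclic, of order $\gcd(24,r)$ for even $r$ and $\gcd(24,r+3)/2$ for odd $r$ (see~\cite{matsunaga} or~\cite[\S3.2]{mimura}). This gives (a) for $d=1$ and (b) for $d=2$. For $r\geq3$ one has $\pi_{2r+5}(S^{2r+1})=\pi_{2r+6}(S^{2r+1})=0$ \cite{toda}. Hence $\pi_{2r+5}(U_r)\cong\pi_{2r+5}(U_{r+1})$, and (b) gives (c) for $d=3$.

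It remains to show that $\pi_{2m-1}(U_r)\neq0$ for $d\geq4$. If $d\geq8$, this follows from Theorem~\ref{thm:3} with $p=3$. If $4\leq d\leq7$ and $r\geq d$, it follows from Proposition~\ref{prop:two} and Lemma~\ref{lemma:cyclic}. If $d=6$ or $7$ and $3\leq r<d$, then $9\leq m\leq13$. Here Proposition~\ref{prop:odd} applies with $p=t=3$, unless $m=11$.

We are left with the five pairs
$$
(r,d)=(3,4),\ (3,5),\ (4,5),\ (4,7),\ (5,6).
$$
The first four groups were computed by M.~Mimura and H.~Toda~\cite{mt}:
\begin{gather*}
\pi_{13}(U_3)=\zz_6,\qquad\pi_{15}(U_3)=\zz_{36},\\
\pi_{17}(U_4)=\zz_{40}\oplus(\zz_2)^3,\qquad\pi_{21}(U_4)=\zz_{16}\oplus\zz_2.
\end{gather*}
For the fifth, consider the exact sequence
$$
\pi_{22}(S^9)\to\pi_{21}(U_4)\to\pi_{21}(U_5).
$$
Since $\pi_{22}(S^9)=\zz_6$ \cite{toda}, the first map is not onto. Hence $\pi_{21}(U_5)\neq0$.\qed

\section{Proof of Theorem~\ref{thm:1}}

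Put $r=n-k$. By Proposition~\ref{prop:class}, we have to decide when $\Gamma_{k,r}=0$. By (\ref{eq:gamma}), this group vanishes if $k\leq2r$, which is condition (b). Assume that $k>2r$, so that $\Gamma_{k,r}=\pi_{k-1}(U_r)$. For $r=1$ this is zero, which gives (a).

For $r\geq2$, apply Theorem~\ref{thm:2} with $i=k-1$. It shows that the group can vanish only if $k=2(r+d)$ with $d=1,2$ or $3$, that is, if $n=3k/2-d$. When $d=1$, it vanishes exactly for odd $r$, that is, for $4\mid k$. When $d=2$ or $3$, it vanishes exactly for $r+d\equiv1,9\pmod{12}$, that is, for $k\equiv2,18\pmod{24}$. These are (c) and (d), and Theorem~\ref{thm:1} is proved.\qed

\vspace{1ex}
For $l\geq2$, Proposition~\ref{prop:class} and $\pi_{2l}(U_l)=\zz_{l!}$ also give
$$
N(2l+1,3l+1)=l!/2+1.
$$
When $l$ is odd, $3l+1=n_{2l+1}+1$. These are the cases, mentioned in the introduction, in which the statement of~\cite{gong} has to be modified.

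\vspace{1ex}
\noindent{\bf Proof of Corollary~\ref{cor:1}.}
We have $k>2r$ for $r=n-k$. Let $p\leq x$ be an odd prime. Then $p\leq r$, and $k-1\geq2r+2p^2-3$ if $k$ is even. By Theorem~\ref{thm:3}, $p$ divides the order of $\Gamma_{k,r}=\pi_{k-1}(U_r)$. Finally, $N(k,n)>|\Gamma_{k,r}|/2$ by Proposition~\ref{prop:class}.\qed

\vspace{1ex}
We close with {\it unimodular} equivalence, that is, equivalence by mappings which preserve $\Omega=dz_1\wedge\ldots\wedge dz_n$. The case $k=1$ is contained in~\cite{gong}. For the other spheres we use J.~Moser's deformation method~\cite{moser}; see~\cite{forstneric} for related results on volume-preserving automorphisms.

\begin{prop}\label{prop:uni}
Let $2\leq k<n$. Two totally real and real analytic embeddings of $S^k$ in $\cc^n$ which are biholomorphically equivalent are unimodularly equivalent.
\end{prop}

\begin{proof}
Let $M$ and $M'$ be the images, and let $F$ be a biholomorphic mapping with $F(M)=M'$. By the Docquier--Grauert theorem, a neighborhood $D$ of $M$ can be identified with a fiberwise star-shaped neighborhood of the zero section in the holomorphic normal bundle of a complexification $M^c$. Since $M$ is simply connected, we may shrink $M^c$ and $D$ so that $F^*\Omega=e^h\Omega$, with $h$ holomorphic on $D$. Put $\Omega_t=e^{th}\Omega$.

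Let $\rho_s$ be multiplication by $s$ in the fibers, and let $R$ be the radial vector field. A holomorphic $n$-form $\omega$ on $D$ is closed, and $\rho_0^*\omega=0$ because $\dim M^c<n$. Hence $\omega=dI\omega$, where
$$
I\omega=\int_0^1\rho_s^*(\iota_R\omega)\,\frac{ds}s
$$
is holomorphic and vanishes at each point of $M^c$. Define holomorphic vector fields $X_t$ by $\iota_{X_t}\Omega_t=-I(h\Omega_t)$. They vanish on $M$. So their flow $\psi_t$ exists near $M$ for $0\leq t\leq1$ and fixes $M$ pointwise. We have
$$
\frac d{dt}\psi_t^*\Omega_t=\psi_t^*(d\iota_{X_t}\Omega_t+h\Omega_t)=0.
$$
Thus $F\circ\psi_1$ preserves $\Omega$ and maps $M$ onto $M'$.
\end{proof}

Consequently, Theorem~\ref{thm:1}, Corollary~\ref{cor:1} and Proposition~\ref{prop:class} hold for unimodular equivalence as well.

\end{document}
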